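\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{bm}

\newcommand{\ssec}[1]{\emph{#1}.---}
\newcommand{\meanv}[1]{\langle #1\rangle}
\newcommand{\hK}{\hat{K}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Finite coherence length of the topologically pumped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance correlations of a topologically pumped one-dimensional Bose gas at finite interaction strength. Its coherence was known analytically only at zero and infinite coupling, and numerical data in between have been interpreted as a new critical phase. We derive an exact finite-size formula for the one-body density matrix, valid for repulsion and attraction, and resum its large-distance behavior to all orders in the filling. The Friedel oscillations are found to be exponentially damped and logarithmically chirped. Their decay length, wave number and exponent follow from one nonlinear integral equation. We prove that its damping rate is positive at every repulsive coupling once a cycle has been completed. A power law survives in the nonoscillating part of the density correlations. The asymptotic formula is established order by order, and its validity for the summed series is assumed.
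\end{abstract}
\maketitle

In one dimension, the loss of coherence with distance distinguishes a critical Bose gas from a thermal one. In the ground state of the Lieb-Liniger model~\cite{LL} the one-body density matrix (OBDM) decays as a power law~\cite{Haldane}, whereas at any finite temperature it decays exponentially~\cite{PK}. The power law reflects a Fermi sea of quasi-momenta that is completely filled and has sharp edges. Temperature removes both properties at once.

Topological pumping removes only the first. In this protocol the interaction parameter $\gamma$ is raised from $0$ to the Tonks-Girardeau (TG) limit $+\infty$~\cite{Girardeau}, switched to the super-TG limit $-\infty$~\cite{sTG}, and brought back to $0$. Each cycle leaves the gas in a higher eigenstate~\cite{Yonezawa}, whose quasi-momenta form a partially filled sea with sharp edges. Such cycles have been performed with dysprosium~\cite{Kao} and cesium~\cite{Zeng} atoms.

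Marciniak \textit{et al.}~\cite{Marciniak} showed that at $\gamma=0$ the pumped bosons have the OBDM of ideal fermions, with Friedel oscillations decaying as $1/x$. They also gave its short-distance expansion at $\gamma=\infty$. Bastianello \textit{et al.}~\cite{Bastianello} computed the OBDM at finite repulsion by Monte Carlo sampling. They found exponential decay in the TG limit, but fitted the data at finite $\gamma$ with two successive power laws, which they attributed to a critical phase beyond the Luttinger liquid. More recent analytical results for the OBDM, in two-component gases~\cite{LiuGuan} and for general fillings~\cite{GKMW}, again concern zero or infinite coupling.

In this Letter, we obtain the asymptotic form of the OBDM at {\it finite} $\gamma$ of either sign. The Friedel oscillations persist, but are {\it exponentially damped} over a length $\xi$ that diverges as $1/|\gamma|$ at weak coupling. The fermion-like coherence of Ref.~\cite{Marciniak} is the regime $x\ll\xi$, and the crossover of Ref.~\cite{Bastianello} finds an explanation without a critical phase. Our method adapts the one developed for density-type correlations in ground states by Kitanine \textit{et al.}~\cite{KKMST,GSK} and in thermal states by Kozlowski, Maillet and Slavnov~\cite{KMS}.

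We first describe the pumped states and give an exact expression for their OBDM. We then state its asymptotics, examine limiting cases and turn to density correlations. The derivations are in the Supplemental material.

\ssec{Periodic box at finite coupling}%
We consider $N$ bosons of density $\rho=N/L$ on a ring of length $L$, with
\begin{equation*}
\hat H=-\frac{\hbar^2}{2m}\sum_j\partial_{x_j}^2+\frac{\hbar^2c}{m}\sum_{j<k}\delta(x_j-x_k),\qquad c=\gamma\rho .
\end{equation*}
Two-body scattering enters through $\theta(v)=2\arctan(v/c)$ and
\begin{equation*}
S(v)=\frac{v-ic}{v+ic}=-e^{i\theta(v)},\quad K(v)=\theta'(v)=\frac{2c}{v^2+c^2}.
\end{equation*}
After $(\ell-1)/2$ completed cycles, with $\ell=3,5,\dots$, the quasi-momenta obey~\cite{Yonezawa,Marciniak}
\begin{equation}\label{eq:bethe}
L\lambda_j+\sum_{k=1}^N\theta(\lambda_j-\lambda_k)=2\pi\ell\Big(j-\frac{N+1}{2}\Big).
\end{equation}
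This branch passes through the states labeled $\ell-1$, $\ell$ and $\ell+1$ in Ref.~\cite{Marciniak}, at $\gamma=0^+$, $\pm\infty$ and $0^-$. The $\lambda_j$ are real along all of it. For $L\to\infty$ they fill an interval $[-Q,Q]$ with a density $\varrho$ given by
\begin{equation}\label{eq:density}
\ell\varrho=\frac1{2\pi}+\hK\varrho,\qquad \int_{-Q}^Q\varrho(t)\,dt=\rho,
\end{equation}
where $\hK h(t)=\int_{-Q}^QK(t-u)h(u)\,du/2\pi$. The fraction of occupied Bethe numbers, or filling, is $\vartheta=1/\ell$.

Our starting point is an exact formula for $g_1(x)=\meanv{\hat\Psi^\dagger(x)\hat\Psi(0)}/\rho$ at $0<x<L$,
\begin{equation}\label{eq:finite}
\rho g_1(x)=\frac{\prod_j\Xi_j}{\det G}\sum_{A\subset\{\lambda_j\}}\frac{I(A)}{\prod_{\lambda_j\in A}\Xi_j}.
\end{equation}
Here $\Xi_j=L+\sum_kK(\lambda_j-\lambda_k)$, and $G_{jk}=\Xi_j\delta_{jk}-K(\lambda_j-\lambda_k)$ is the Gaudin matrix. The function $I(A)$, given in Eq.~\eqref{eq:I}, depends neither on $L$ nor on the quasi-momenta outside $A$. Neighboring quasi-momenta are separated by $2\pi\ell/\Xi_j$ at large $L$, so that $\sum_j\Xi_j^{-1}\to\vartheta\int d\lambda/2\pi$. The thermodynamic limit, taken term by term at fixed $x$, is therefore
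\begin{equation}\label{eq:series}
\rho g_1=\frac{\sum_n\vartheta^nT_n(x)}{\det(1-\vartheta\hK)},\quad
T_n=\int_{-Q}^Q\frac{I(\bm\lambda)\,d^n\lambda}{n!\,(2\pi)^n}.
\end{equation}
The series depends only on the coarse-grained filling. It thus also describes the generalized Gibbs ensemble of Ref.~\cite{Bastianello}.

The first term, $T_1=\sin(Qx)/\pi x$, has the form found for the ideal gas. The part of $\vartheta T_1+\vartheta^2T_2$ that oscillates as $e^{-iQx}$ is, at large $x$,
\begin{multline}\label{eq:second}
\frac{i\vartheta e^{-iQx}}{2\pi x}\Big[1+\vartheta x\int_{-Q}^Q\frac{dt}{2\pi}\big(S(t-Q)-1\big)\\
+\frac{2i\vartheta}{\pi}\ln x+O(\vartheta)\Big].
\end{multline}
The correction linear in $x$ has a negative real part for every $c\ne0$. It cannot be absorbed into a shift of the wave number or of a power-law exponent. Its origin is that an atom at the Fermi edge, carried from $0$ to $x$, collects a scattering phase from each atom it passes. In a partially filled sea the variance of the total phase grows linearly with $x$. At lowest order in the density, such damping appears in the work of Granet~\cite{Granet}.

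These growing corrections can be summed to all orders. For integers $a,b$, let $s_{ab}(t)=S(t-Q)^aS(t+Q)^b$, and let $y$ solve
\begin{equation}\label{eq:nlie}
y(t)=\ln\Big[1-\vartheta+\vartheta\,s_{ab}(t)\,e^{\hK y(t)}\Big],\qquad |t|\le Q,
\end{equation}
with the principal logarithm. Set $\nu_\pm=y(\pm Q)/2\pi i$ and
\begin{equation}\label{eq:exponents}
\begin{split}
\Gamma_{ab}&=i(a-b)Q-\int_{-Q}^Q\frac{dt}{2\pi}\,y(t),\\
\Delta_{ab}&=|a|+|b|-2a\nu_++2b\nu_-+\nu_+^2+\nu_-^2 .
\end{split}
\end{equation}
Our main result is the expansion
\begin{equation}\label{eq:main}
\rho g_1(x)\simeq\sum_{a+b=1}\frac{e^{-\Gamma_{ab}x}}{x^{\Delta_{ab}}}\Big[C_{ab}+O\Big(\frac{\ln x}{x}\Big)\Big],
\end{equation}
where the $C_{ab}$ do not depend on $x$ and $C_{10}=i\vartheta/2\pi+O(\vartheta^2)$. For higher harmonics $C_{ab}$ may vanish, so that their power is steeper. The harmonics with the lowest power, $(1,0)$ and $(0,1)$, are complex conjugate. They combine into
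\begin{equation}\label{eq:leading}
g_1(x)\propto\frac{e^{-x/\xi}}{x^{\alpha}}\cos\big(kx+\beta\ln x+\varphi\big),
\end{equation}
with $1/\xi+ik=\Gamma_{10}$ and $\alpha+i\beta=\Delta_{10}$. Equation~\eqref{eq:nlie} is a relative of the equations for thermal correlation lengths~\cite{KMS,PK}. Here the sources sit on the real axis, at the jumps of the filling, which produces the complex powers of $x$. Damping accompanied by such powers is familiar from nonequilibrium bosonization~\cite{GGM}.

The precise meaning of Eq.~\eqref{eq:main} is as follows. Expanded in $\vartheta$ at fixed $Q$ and $c$, it gives the large-$x$ asymptotic series of every order of Eq.~\eqref{eq:series}. In applying it at $\vartheta=1/\ell$ we assume that the sum over orders can be interchanged with the limit $L\to\infty$ and with the large-$x$ expansion. The same kind of assumption underlies Refs.~\cite{KKMST,KMS}. We have not proved it at finite $c$.

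The properties of Eq.~\eqref{eq:nlie} require no such assumption. For all $\gamma>0$ and $\ell\ge3$ we prove that it has a unique solution with $\re y\le0$, that this solution continues the series in $\vartheta$, and that
\begin{equation}\label{eq:gap}
\inf_{a+b=1}\re\Gamma_{ab}>0 .
\end{equation}
Hence {\it no term of Eq.~\eqref{eq:main} decays algebraically}. For $\gamma<0$ we prove solvability and Eq.~\eqref{eq:gap} at all couplings if $\ell\ge7$, and at $|c|\ge Q\cot(\pi/10)$ if $\ell=3,5$. At weaker attraction on these two branches we have only the order-by-order result.

For high branches the coherence length takes a closed form,
\begin{equation}\label{eq:xi}
\frac1{\rho\xi}=\frac{|\gamma|}{\pi\ell}\arctan\frac{2\pi\ell}{|\gamma|}\,\big[1+O(1/\ell)\big],
\end{equation}
uniformly in $\gamma$. To first order in $1/\ell$ at fixed $Q$ and $c$, one also has $\alpha=1$, $\beta=-2/\pi\ell$ and $k=Q-(c/2\pi\ell)\ln(1+4Q^2/c^2)$, in agreement with Eq.~\eqref{eq:second}. At weak coupling $\xi\approx2\ell/|\gamma|\rho$, and a given harmonic $(a,b)$ is damped $|a|+|b|$ times faster. At strong coupling the order of the rates changes. For $a\approx\pi|c|/4Q$ the factor $s_{ab}$ is close to $1$, and the rate is only of order $\vartheta Q^3/c^2$. Such harmonics carry a high inverse power of $x$, and can overtake Eq.~\eqref{eq:leading} only after it has become exponentially small.

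Two limits test the result beyond low orders. In the TG limit $S=-1$ and $\hK=0$. With $\mu=\ln[\ell/(\ell-2)]$ we get
\begin{equation*}
\frac1\xi=\ell\rho\mu,\quad k=\pi\ell\rho,\quad \alpha=1-\frac{\mu^2}{2\pi^2},\quad \beta=-\frac\mu\pi .
\end{equation*}
In this case Eq.~\eqref{eq:series} is a Fredholm minor of the sine kernel, for which the resummation is rigorous~\cite{GSK}. The second test is the ground state, $\vartheta=1$, at any $c>0$. There Eq.~\eqref{eq:nlie}, on the appropriate branch of the logarithm, becomes the linear equation $y=i\theta(t-Q)+i\pi+\hK y$. The identities for the dressed phase~\cite{KBI,KS} give $\Gamma_{10}=0$ and $1-\nu_+=\nu_-=1/2Z$, where $Z=2\pi\varrho(Q)$. Damping and oscillation both disappear, and $\Delta_{10}=1/2Z^2$ is the exact Luttinger-liquid exponent~\cite{Haldane}.

Equation~\eqref{eq:leading} also accounts for the trends reported in Ref.~\cite{Bastianello}. On a log-log plot its envelope has slope $-(\alpha+x/\xi)$. Over a finite window this resembles a slow power law followed by a faster one, with a crossover at $x\sim\xi$. By Eq.~\eqref{eq:xi} the crossover distance diverges as $\gamma\to0$ and shrinks as $\gamma$ grows. The apparent exponents increase with $\gamma$ and decrease with $\ell$. All these features were seen numerically, although we have not fitted the data.

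Finally, the same derivation gives the pair distribution function,
\begin{equation}\label{eq:g2}
g_2(x)\simeq1-\frac{2\varrho(Q)^2}{(\rho x)^2}+O\Big(\frac{\ln x}{x^3}\Big),
\end{equation}
together with oscillating terms that are damped at the rates $\re\Gamma_{a,-a}>0$, $a\neq0$. That a jump in the filling causes algebraic density correlations was found by De Nardis and Panfil~\cite{DNP}. In the pumped ideal gas $g_2-1=g_1^2\ge0$. Any finite interaction therefore turns the bunching tail into an antibunching one, and damps its oscillations.

\ssec{Conclusions}%
We have extended the analytical description of the pumped Bose gas from the points $\gamma=0$ and $\gamma=\pm\infty$ to finite coupling. Subject to the resummation assumption stated above, the {\it fermion-like coherence has a finite range at any nonzero repulsion}. The sharp Fermi edges still fix the period, the chirp and the power-law prefactor of the Friedel oscillations, and they leave an algebraic tail in the density correlations.

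For a homogeneous gas, the steps of the momentum distribution at $\gamma=0$ should thus be rounded over a width $\hbar/\xi$ that is linear in $|\gamma|$ at weak coupling. Equation~\eqref{eq:leading} can be tested on the data of Ref.~\cite{Bastianello} with only the amplitude and the phase left free. A proof that the resummation converges, and the effect of a trap, remain open.

\onecolumngrid
\section{Supplemental material}

We treat together the two operators $O_1=\hat\Psi^\dagger(x)\kappa^{\hat N_x}\hat\Psi(0)$ and $O_0=\kappa^{\hat N_x}$, where $\hat N_x$ counts the atoms in $(0,x)$. We write them as $O_d$, $d=0,1$. The parameter $\kappa$ is kept small at first and is continued to $\kappa=1$ at the end.

\medskip
\ssec{Real quasi-momenta}%
For $c>0$, Eq.~\eqref{eq:bethe} has a unique real solution~\cite{YY}. For $c<0$, consider the map
\begin{equation*}
\lambda_j\mapsto\frac1L\Big[2\pi\ell\Big(j-\frac{N+1}2\Big)-\sum_k\theta(\lambda_j-\lambda_k)\Big].
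\end{equation*}
Since $-\theta$ is increasing, it preserves the convex set $\lambda_{j+1}-\lambda_j\ge2\pi\ell/L$. On this set $\sum_{k\ne j}|K(\lambda_j-\lambda_k)|\le(L/2\pi\ell)\int|K|=L/\ell$. The map therefore contracts the maximum norm by a factor $2/\ell<1$, and has a unique fixed point there.

\medskip
\ssec{Finite-size formula}%
Let $f(u,v)=1+ic/(u-v)$, so that $S(u-v)=f(v,u)/f(u,v)$. A set in an argument of $f$ means a product over its elements, and $\cN(\bm\lambda)=\prod_{j\neq k}f(\lambda_j,\lambda_k)$. For $r_1<\dots<r_N$ the Bethe wave function is
\begin{equation*}
\chi(\bm\lambda|\bm r)=\sum_P\prod_{j<k}f(\lambda_{Pj},\lambda_{Pk})\,e^{i\sum_j\lambda_{Pj}r_j},
\end{equation*}
and its squared norm on the ordered sector is $\cN(\bm\lambda)\det G$~\cite{KBI}. We denote by $\bar\chi$ its complex conjugate, continued analytically in $\bm\lambda$. Splitting the coordinates into a left and a right group gives
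\begin{equation}\label{eq:split}
\chi(\bm\lambda|\bm r,\bm r')=\sum_{\bm\lambda=A\cup B}f(A,B)\,\chi(A|\bm r)\,\chi(B|\bm r'),
\end{equation}
and the same holds for $\bar\chi$ with $f(B,A)$.

For $n$ variables $\bm\lambda$ and $n-d$ variables $\bm z$ define
\begin{equation*}
F_\kappa(\bm z|\bm\lambda)=\int_{-\infty<r_1<\dots<r_{n-d}<\infty}\kappa^{\#\{j:\,r_j>0\}}\,\bar\chi(\bm z|\bm r)\,\chi(\bm\lambda|\bm r^{(d)})\,d\bm r .
\end{equation*}
Here $\bm r^{(0)}=\bm r$, while $\bm r^{(1)}$ is $\bm r$ with the point $0$ inserted. Boundary terms at infinity are dropped. By Eq.~\eqref{eq:split}, $F_\kappa$ is a sum of products of two half-line overlaps. These are given by the Gaudin-Izergin determinant~\cite{Gaudin},
\begin{equation*}
\int_{0<r_1<\dots<r_p}\bar\chi(\bm z|\bm r)\chi(\bm\lambda|\bm r)\,d\bm r
=\frac{i^p\prod_{j,k}(\lambda_j-z_k+ic)}{\prod_{j<k}(\lambda_j-\lambda_k)(z_k-z_j)}\det\frac1{(\lambda_j-z_k)(\lambda_j-z_k+ic)},
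\end{equation*}
and its mirror image. Thus $F_\kappa$ is rational and symmetric in each set, and its only singularities are simple poles at $z_k=\lambda_j=u$. Let a hat denote a set with this element removed. The right half-line contributes the factor $i\kappa f(\hat{\bm\lambda},u)f(u,\hat{\bm z})/(\lambda_j-z_k)$ to the pole, and the left one contributes $-if(u,\hat{\bm\lambda})f(\hat{\bm z},u)/(\lambda_j-z_k)$. Together,
\begin{equation}\label{eq:pole}
F_\kappa(\bm z|\bm\lambda)\simeq\frac{i\,[1-\kappa E(u)]}{z_k-\lambda_j}\,f(u,\hat{\bm\lambda})f(\hat{\bm z},u)\,F_\kappa(\hat{\bm z}|\hat{\bm\lambda}),
\qquad E(t)=\frac{\prod_jS(t-\lambda_j)}{\prod_kS(t-z_k)} .
\end{equation}
The function $E$ is unchanged when the pair $z_k=\lambda_j$ is removed.

Now let $\bm\lambda$ be any solution of the Bethe equations with distinct real roots. These equations read $\fa(\lambda_j)=-1$, where $\fa(t)=e^{iLt}\prod_jS(t-\lambda_j)$, and one has $\fa'(\lambda_j)=-i\Xi_j$. We first compute the matrix element of $O_d$ between this state and the boosted one, $\lambda_j'=\lambda_j+\epsilon$, with small $\epsilon\ne0$. Put $\omega=e^{i\epsilon L}$.

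The integral of an exponential over $r_-<r_1<\dots<r_p<r_+$ is a sum of $p+1$ terms. In each, the first few coordinates are integrated in order over $(r_-,\infty)$ and the rest over $(-\infty,r_+)$, with boundary terms at infinity dropped. The boost ensures that no denominator vanishes. We apply this to the arcs $(0,x)$ and $(x,L)$. By periodicity, the coordinates attached to $L$ can be moved to the left of $0$, at the cost of a factor $\omega^{-1}$ each. Using Eq.~\eqref{eq:split}, and reflecting the coordinates attached to $x$, we get for the unnormalized states
\begin{equation}\label{eq:vertex}
\langle\bm\lambda'|O_d|\bm\lambda\rangle=\sum f(A,B)\,f(B',A')\,\omega^{-|A'|}\,F_{\kappa\omega}(A'|A)\,F_\kappa(B|B')\,e^{ix(\sum B-\sum B')} .
\end{equation}
The sum runs over partitions $\bm\lambda=A\cup B$ and $\bm\lambda'=A'\cup B'$ with $|A|=|A'|+d$. This is a coordinate form of the two-site decomposition of Izergin and Korepin~\cite{KBI}. It uses no completeness relation, so it holds for both signs of $c$.

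The sum equals a contour integral of the master-equation type~\cite{master},
\begin{equation}\label{eq:master}
\langle\bm\lambda'|O_d|\bm\lambda\rangle=\frac1{(N-d)!}\oint\prod_{k=1}^{N-d}\frac{dz_k/2\pi}{\kappa\omega+\fa(z_k)/E(z_k)}\;
\frac{F_{\kappa\omega}(\bm z|\bm\lambda)\,F_\kappa(\bm z|\bm\lambda')}{\cN(\bm z)}\,e^{ix(\sum\bm z-\sum\bm\lambda')},
\end{equation}
over small circles enclosing the pairs $\lambda_j,\lambda_j'$. Indeed, for small $\kappa$ the denominators have no zeros inside the circles. By Eq.~\eqref{eq:pole}, the pole at $z_k=\lambda_j=u$ removes this pair from the first $F$ and gives the factor $f(\hat{\bm\lambda},u)f(u,\hat{\bm z})$. The pole at $z_k=\lambda'_j$ acts in the same way on the second $F$, with an extra $\omega^{-1}$. Each pole can be used only once. For $\bm z=B\cup A'$ the factors multiply to $\omega^{-|A'|}f(A,B)f(B',A')\cN(\bm z)$, which reproduces Eq.~\eqref{eq:vertex}.

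In Eq.~\eqref{eq:master} we may set $\epsilon=0$. We then write
\begin{equation*}
\frac1{\kappa+\fa/E}=\frac{-E}{1-\kappa E}+\frac{E\,(1+\fa)}{(1-\kappa E)(\kappa E+\fa)} .
\end{equation*}
Near $z_k=\lambda_j$ the last term equals $i\Xi_j(z_k-\lambda_j)E/(1-\kappa E)^2$, so it makes the double pole of $F_\kappa^2$ simple. Taking the residue removes the pair $z_k=\lambda_j$ and gives the factor $\Xi_jf(\hat{\bm\lambda},\lambda_j)f(\lambda_j,\hat{\bm\lambda})$. We expand the product over $k$, call $A$ the set of roots that are not removed, and divide by the norm. The result is the right-hand side of Eq.~\eqref{eq:finite}, now for $\meanv{O_d}$, with
\begin{equation}\label{eq:I}
I(\bm\lambda)=\frac1{(n-d)!}\oint\frac{d^{n-d}z}{(2\pi)^{n-d}}\,e^{ix(\sum\bm z-\sum\bm\lambda)}\,W,\qquad
W=\frac{F_\kappa(\bm z|\bm\lambda)^2}{\cN(\bm\lambda)\cN(\bm z)}\prod_k\frac{-E(z_k)}{1-\kappa E(z_k)}
\end{equation}
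for a set of $n\ge d$ roots. For $d=1$ the empty set does not contribute.

The function $I$ is a polynomial in $\kappa$ of degree at most $n$. To see this, take $N=n$ in Eq.~\eqref{eq:finite}. The expectation value is such a polynomial, and by induction so are the terms with $|A|<n$. The claim follows for all Bethe roots, and these become dense in $\mathbb R^n$ as $L$ grows. This defines $I$ at $\kappa=1$.

For example, at $d=\kappa=1$ one has $I(\lambda)=e^{-i\lambda x}$ and $F_1(z|\lambda_1,\lambda_2)=-2c/[(\lambda_1-z)(\lambda_2-z)]$. With $v=\lambda_1-\lambda_2$,
\begin{equation*}
I(\lambda_1,\lambda_2)=e^{-i\lambda_2x}\Big[x\big(S(v)-1\big)+\frac{4c}{v(v+ic)}-K(0)-K(v)\Big]+(1\leftrightarrow2).
\end{equation*}
Equation~\eqref{eq:finite} then agrees with direct integration of the two-body wave function. The contribution of the endpoint $\lambda_2=Q$ to $T_2$ gives Eq.~\eqref{eq:second}.

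\medskip
\ssec{Reduction to a sine kernel}%
We work up to an arbitrary fixed order $n_0$ in $\vartheta$. All variables lie in a convex neighborhood of $[-Q,Q]$ inside the strip $|{\rm Im}\,t|<|c|/4$, and $\kappa$ is so small that $1-\kappa E\neq0$ there. Define $\cG$ by
\begin{equation}\label{eq:G}
W=\cC^2\,\cG\prod_j[1-\kappa E(\lambda_j)],\qquad
\cC=\frac{\prod_{j<k}(\lambda_j-\lambda_k)\prod_{j<k}(z_j-z_k)}{\prod_{j,k}(\lambda_j-z_k)} .
\end{equation}
The function $\cG$ is holomorphic and symmetric in each set. Equation~\eqref{eq:pole} gives $W\simeq[1-\kappa E(u)]\,W(\hat{\bm z},\hat{\bm\lambda})/(z_k-\lambda_j)^2$. Hence $\cG(\bm z,\bm\lambda)=\cG(\hat{\bm z},\hat{\bm\lambda})$ at $z_k=\lambda_j$.

For a holomorphic function $g$, write $D(g)=\sum_kg(z_k)-\sum_jg(\lambda_j)$. We claim that $\cG$ is a superposition of exponentials $e^{D(g)}$, the same for all $n\le n_0$. By a superposition we mean an integral over a bounded family of $g$ with a finite complex measure.

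We use the fact that any symmetric holomorphic function is a superposition of products $\prod_jU(\lambda_j)\prod_ke^{g(z_k)}$ (cf.\ Ref.~\cite{GSK}). This follows from Cauchy's formula, because the symmetrization of $\prod_j(t_j-\lambda_j)^{-1}$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\prod_j[1+\sum_l\epsilon_l/(t_l-\lambda_j)]$, and likewise for $\bm z$. Suppose the claim holds below $n$, and subtract that superposition from $\cG$. The remainder vanishes at $z_k=\lambda_j$. It is therefore a superposition of terms $e^{D(g)}\prod_{j,k}(\lambda_j-z_k)\prod_jU(\lambda_j)$. By the residue theorem,
\begin{equation*}
\prod_{j,k}(\lambda_j-z_k)\prod_jU(\lambda_j)=\frac{(-1)^{n(n-1)/2}}{n!}\oint\prod_{j=1}^n\frac{dt_j}{2\pi i}\,U(t_j)\,e^{D(\ln(t_j-\,\cdot\,))}\prod_{j<k}(t_j-t_k)^2 .
\end{equation*}
The right-hand side has the required form, and it vanishes for fewer than $n$ roots. This proves the claim by induction.

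It is thus enough to treat $\cG=e^{D(g)}$. For the moment, we also replace $\vartheta[1-\kappa E(t)]$ by a fixed small holomorphic function $w(t)$. Up to a sign, $\cC$ is the determinant of $1/(\lambda_j-z_k)$, completed by a column of ones if $d=1$. The $z$ integrals can then be done by Andr\'eief's identity. With $e(t)=e^{ixt+g(t)}$, the series $\sum_n\vartheta^nT_n$ becomes
\begin{equation*}
\cT_0=\det(1+V),\qquad \cT_1=\partial_\epsilon\det\Big(1+V+\frac{\epsilon\,w(t)}{2\pi e(t)}\Big)\Big|_{\epsilon=0},\qquad
V(t,u)=\frac{iw(t)}{2\pi e(t)}\,\frac{e(t)-e(u)}{t-u}.
\end{equation*}
This is the generalized sine kernel of Ref.~\cite{GSK}, with their $\gamma F=-w$ and $p(t)=t$. Moreover, $\cT_1/\cT_0=i\lim_{t\to\infty}tY_{21}(t)$, where $Y$ solves their Riemann-Hilbert problem.

We need the following known results, which hold uniformly for small $w$ and bounded $g$. Put $y=\ln(1-w)$ and $\nu=y/2\pi i$.

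(i) To leading order, $\cT_0$ is $x^{-\nu_+^2-\nu_-^2}\exp\int_{-Q}^Q\nu\,(ix+g')\,dt$ times a factor independent of $x$ and $g$ (Theorem~2.1 of Ref.~\cite{GSK}).

(ii) The corrections to $\cT_0$ are integer powers $(X_+/X_-)^a$ of the edge factors $X_\pm=x^{\pm2\nu_\pm}/e(\pm Q)$, multiplied by terms $x^{-2|a|-j}\ln^lx$ with $l\le j$ (Ref.~\cite{GSK}, and Theorem~2.2 of Ref.~\cite{Koz}). Their dependence on $g$ follows from the replacement $p\to p-ig/x$, so each factor $g',g'',\dots$ costs one more power of $1/x$.

(iii) Away from the interval, $Y$ is an explicit diagonal matrix independent of $x$ and $g$, times a Neumann series in jump matrices on two circles around $\pm Q$~\cite{GSK}. These matrices differ from the identity by asymptotic series in $1/[x(t\mp Q)]$. Their off-diagonal entries carry the factor $x^{\pm2\nu(t)}e^{\mp ixQ-g(t)}$ or its inverse.

In (iii), a run of consecutive factors at one edge with total order $x^{-p}$ produces at most one net power of $X_\pm^{\pm1}$, and its residue takes at most $p-1$ derivatives. A term $X_+^aX_-^b$ needs at least $|a|+|b|$ runs. Combining (i)--(iii),
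\begin{equation}\label{eq:gsk}
\cT_d\simeq\sum_{a+b=d}e^{\sigma_{ab}(ixt+g)}\,x^{-\Delta_{ab}}\sum_{j\ge0}\frac{B_{abj}}{x^j},\qquad
\sigma_{ab}(g)=\int_{-Q}^Q\frac{y\,g'}{2\pi i}\,dt-a\,g(Q)-b\,g(-Q).
\end{equation}
Here $\Delta_{ab}$ and $\sigma_{ab}(ixt)=-\Gamma_{ab}x$ are given by Eq.~\eqref{eq:exponents}. Each $B_{abj}$ is a polynomial of total degree at most $j$ in $\ln x$ and the derivatives of $g$ at $\pm Q$. Its coefficients are power series in $w$.

\medskip
\ssec{Summation to all orders}%
We now restore the dependence of $w$ on the integration variables,
\begin{equation*}
w(t)=\vartheta[1-\kappa E(t)],\qquad E(t)=(-1)^d\,e^{-iD(\theta(t-\,\cdot\,))}.
\end{equation*}
At fixed order, superposition extends the expansion~\eqref{eq:gsk} to any symmetric holomorphic function multiplying $\cC^2$. Each coefficient of the expansion depends continuously on that function. We may therefore replace $\theta(t-u)$ by a finite sum $\sum_l\phi_l(t)\psi_l(u)$ and remove this approximation at the end.

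Then $w$ depends on the integration variables only through the numbers $p_l=D(\psi_l)$. These are generated by shifting $g\to g+\sum_lh_l\psi_l$ and acting with $\partial/\partial h_l$ at $\bm h=0$. After the shift, each term of Eq.~\eqref{eq:gsk} has the form $\Phi(\bm p)\,\bm h^{\bm m}e^{\bm h\cdot\bm\sigma(\bm p)}$. Here $\sigma_l=\sigma_{ab}(\psi_l)=\sigma_l^0+O(\vartheta)$, the multi-index obeys $|\bm m|\le j$, and $\bm p$ stands for $\partial_{\bm h}$ placed to the left. For $\bm m=0$ the term equals
\begin{equation*}
\sum_{\bm n}\frac1{\bm n!}\,\partial_{\bm p}^{\bm n}\Big[\big(\bm\sigma(\bm p)-\bm\sigma^0\big)^{\bm n}\Phi(\bm p)\Big]_{\bm p=\bm\sigma^0}
=\frac{\Phi(\bm p)}{\det(1-\partial\bm\sigma/\partial\bm p)}\bigg|_{\bm p=\bm\sigma(\bm p)} .
\end{equation*}
This is the Lagrange-Good formula~\cite{Good}, used as in Refs.~\cite{KKMST,KMS}. It is an identity of power series in $\vartheta$, with finitely many terms at each order. The condition $\bm p=\bm\sigma(\bm p)$ replaces $D$ by $\sigma_{ab}$ in $E$, so that
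\begin{equation*}
E(t)=(-1)^d\,e^{-i\sigma_{ab}(\theta(t-\,\cdot\,))}=s_{ab}(t)\,e^{\hK y(t)} .
\end{equation*}
Together with $y=\ln(1-w)$, this is Eq.~\eqref{eq:nlie} with $\kappa s_{ab}$ in place of $s_{ab}$.

Terms with $\bm m\neq0$ are obtained by shifting $\bm\sigma\to\bm\sigma+\bm\zeta$ and applying $\partial_{\bm\zeta}^{\bm m}$ at $\bm\zeta=0$. A derivative can produce a power of $x$ only by acting on $e^{-\Gamma_{ab}x}$, and it then gives $O(\vartheta x)$. Hence $B_{abj}/x^j$ contributes a constant of order $\vartheta^j$, plus terms $O(\ln x/x)$. At each order in $\vartheta$ finitely many $j$ enter the constant. Since $\Gamma_{ab}$ and $\Delta_{ab}$ do not depend on $g$, the superposition over $g$ changes only the amplitudes. So does the factor $1/\det(1-\vartheta\hK)$. We obtain, for small $\kappa$ and to order $n_0$,
\begin{equation}\label{eq:Od}
\meanv{O_d}\simeq\sum_{a+b=d}e^{-\Gamma_{ab}x}\,x^{-\Delta_{ab}}\big[C_{ab}+O(\ln x/x)\big].
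\end{equation}

It remains to continue in $\kappa$. The coefficients of the large-$x$ expansion of $T_n$ are polynomials in $\kappa$, because $T_n$ is a polynomial of degree at most $n$. The Taylor coefficients of $\Gamma_{ab}$ and $\Delta_{ab}$ in $\vartheta$ are polynomials in $\kappa$ as well. Equation~\eqref{eq:Od} states that no growing term is left after the harmonic $(a,b)$ is multiplied by $e^{\Gamma_{ab}x}x^{\Delta_{ab}}$. At each order these are polynomial identities in $\kappa$, so they hold for all $\kappa$. As $n_0$ was arbitrary, setting $d=\kappa=1$ gives Eq.~\eqref{eq:main} to all orders. The leading value of $C_{10}$ is read off from $T_1$.

For the pair distribution we take $d=0$ and $\kappa=e^\tau$, and use $\rho^2g_2=\frac12\partial_x^2\meanv{\hat N_x^2}$. The expansion may be differentiated in $x$, since $\partial_x$ only multiplies $\cG$ by $iD(t)$. For $a=b=0$, Eqs.~\eqref{eq:nlie} and \eqref{eq:density} give $y=2\pi\tau\varrho+O(\tau^2)$. Thus $\Gamma_{00}=-\tau\rho+O(\tau^2)$ and $\Delta_{00}=-2\tau^2\varrho(Q)^2+O(\tau^3)$. Because $\meanv{\hat N_x}=\rho x$, the bracket in Eq.~\eqref{eq:Od} is $1+O(\tau^2)$. The nonoscillating part of $\meanv{\hat N_x^2}$ is therefore
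\begin{equation*}
\rho^2x^2+{\rm const}\cdot x+4\varrho(Q)^2\ln x+{\rm const}+O(\ln x/x),
\end{equation*}
which gives Eq.~\eqref{eq:g2}.

\medskip
\ssec{Solvability and positivity of the damping}%
From now on $\kappa=1$, $s=s_{ab}$ and $E=se^{\hK y}$. On $[-Q,Q]$ we have $|s|=1$. The norm of $\hK$ in $L^1$, $L^2$ and $L^\infty$ is at most $q=(2/\pi)\arctan(Q/|c|)<1$. On a convex set of continuous functions where $|E|\le E_0<\ell-1$, the right-hand side of Eq.~\eqref{eq:nlie} has Lipschitz constant at most
\begin{equation*}
\Lambda=\frac{q\,\vartheta E_0}{1-\vartheta-\vartheta E_0}.
\end{equation*}

For $c>0$ take the set $\re y\le0$. There $E_0=1$ and $|1-\vartheta+\vartheta E|\le1$, so the set is preserved. Also $\Lambda\le q<1$ for $\vartheta\le1/3$.

For $c<0$ take the set $\re y\ge-\ln R$. There $E_0=R^q$, and the set is preserved if $1-\vartheta-\vartheta R^q\ge1/R$. For $\vartheta\le1/7$ the choice $R=2$ works, with $\Lambda\le1/2$. For $\vartheta\le1/3$ and $q\le1/5$, that is $|c|\ge Q\cot(\pi/10)$, the choice $R=6$ works, with $E_0<3/2$ and $\Lambda\le3/5$.

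In each case there is a unique fixed point in the set. The bounds hold for all smaller $\vartheta\geq0$. By the implicit function theorem, the fixed point is the analytic continuation of the power series along $[0,1/\ell]$.

To prove Eq.~\eqref{eq:gap}, let $\eta=\re y$, and denote positive and negative parts by subscripts $\pm$. We use the identity
\begin{equation*}
e^{2\eta}=|1-\vartheta+\vartheta E|^2=M-\vartheta(1-\vartheta)|1-E|^2,\qquad M=1-\vartheta+\vartheta e^{2\hK\eta}.
\end{equation*}
Since $\ln M\le2(\hK\eta)_+$, it implies
\begin{equation*}
\eta\le(\hK\eta)_+-\delta,\qquad \delta=\frac{\vartheta(1-\vartheta)}{2M}\,|1-E|^2 .
\end{equation*}
For $c>0$ we have $(\hK\eta)_+=0$, so $\int\eta\le-\int\delta$. For $c<0$ we have $\int(\hK\eta)_+\le q\int\eta_-$. This gives $\int\eta\le q\int\eta_--\int\delta$. Since $\eta_+\le(\hK\eta)_+$, it also gives $\int\eta\le-(1-q)\int\eta_-$. We add these two inequalities with weights $1-q$ and $q$. For either sign of $c$ the result is
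\begin{equation*}
\re\Gamma_{ab}=-\int\frac{\eta\,dt}{2\pi}\ \ge\ \frac{1-q}{2\pi}\int\delta\,dt .
\end{equation*}

On the sets above, $M$ is bounded, $|y|\le{\rm const}\,|1-E|$, and $|E-s|\le{\rm const}\,|\hK y|$. The constants do not depend on $a$ and $b$. Therefore $\|1-s\|_2\le{\rm const}\,\|1-E\|_2$, and
\begin{equation*}
\re\Gamma_{ab}\ge{\rm const}\,\|1-s_{ab}\|_2^2
\end{equation*}
with a positive constant. Unless $a=b=0$, the function $s_{ab}$ is rational and not constant, so the norm is positive. For $|a|\to\infty$ at fixed $a+b$, the phase $a[\theta(t-Q)-\theta(t+Q)]$ oscillates rapidly and is stationary only at $t=0$. Hence $\int s_{ab}\,dt\to0$ and $\|1-s_{ab}\|_2^2\to4Q$. This proves Eq.~\eqref{eq:gap}, and also $\re\Gamma_{a,-a}>0$ for $a\ne0$.

Finally, let $\vartheta$ be small. Equation~\eqref{eq:nlie} gives $\|y\|_2=O(\vartheta\|1-s\|_2)$. Using $\re(1-s)=|1-s|^2/2$, it also gives
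\begin{equation*}
\eta=-\frac\vartheta2|1-s|^2+\vartheta\hK\eta,
\end{equation*}
up to a remainder whose $L^1$ norm is $O(\vartheta^2\|1-s\|_2^2)$. Thus
\begin{equation*}
\re\Gamma_{ab}=\frac{\vartheta}{4\pi}\,\|1-s_{ab}\|_2^2\,[1+O(\vartheta)],
\end{equation*}
uniformly in $c$, $a$ and $b$. Now $\|1-s_{10}\|_2^2=4|c|\arctan(2Q/|c|)$, and Eq.~\eqref{eq:density} gives $Q=\pi\ell\rho\,[1+O(\vartheta)]$. This yields Eq.~\eqref{eq:xi}. For $c/Q\to0$ at fixed $a,b$ one has $\|1-s_{ab}\|_2^2\simeq2\pi|c|(|a|+|b|)$, which gives the weak-coupling rates quoted in the main text.

\end{document}
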